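\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title[Solutions of the homogeneous Einstein equation]{The number of solutions of the homogeneous Einstein equation and Ledger--Obata spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Einstein equation for invariant metrics on the Ledger--Obata space $F^m/\diag(F)$ has at least $2^{cm^2}$ nondegenerate real solutions for large $m$. These are pairwise non-homothetic indefinite Einstein metrics. As a consequence, the largest number of isolated real solutions on a compact homogeneous space of dimension at most $N$ has logarithm of exact order $N^2$. We also attach a nondegenerate complex solution to each invertible symmetric matrix over the field with two elements.

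\medskip
\noindent Key words and phrases: Ledger--Obata space, Einstein metric, pseudo-Riemannian manifold, number of solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a connected compact simple Lie group. The quotient of $F^m$ by its diagonal subgroup is the Ledger--Obata space $F^m/\diag(F)$, see \cite{LO}. Its isotropy representation consists of $m-1$ copies of one irreducible module, so the invariant metrics depend on $m(m-1)/2$ parameters. We use these spaces to find out how many solutions the homogeneous Einstein equation can have.
\smallskip

On a compact homogeneous space, the equation $\Ric(g)=\lambda g$ for an invariant metric is algebraic \cite{Bes}. We fix $\lambda=1/4$. The \emph{real solutions} are the invariant Einstein metrics of any signature with this constant, and the positive definite ones are Riemannian. It is the real solutions that appear in the finiteness conjecture of B\"ohm, Wang and Ziller \cite{BWZ}, which concerns spaces with pairwise inequivalent isotropy summands. For such spaces, isolated complex solutions were counted by Graev \cite{Gr} and by Bettiol and Friedman \cite{BF}. By \cite{BF}, a space with $\ell$ inequivalent summands has at most $D_{\ell-1}<6^\ell$ of them, where $D_{\ell-1}$ is a central Delannoy number. This bound is exponential in the dimension $N$. When summands repeat, there may be about $N^2$ unknowns, and general degree estimates give only $\exp(CN^2)$.
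\smallskip

Nikonorov \cite{Nik} classified the Riemannian solutions on $F^3/\diag(F)$. Chen, Nikonorov and Nikonorova \cite{CNN} did the same for $F^4/\diag(F)$, where they found $29$ solutions in three isometry classes. On $F^{n+1}/\diag(F)$ they obtained at least $(1+\sqrt2)^{n-1}$ Riemannian solutions, in at least $p(n)$ isometry classes, where $p(n)$ is the partition function. They also asked how fast the number of Einstein metrics can grow with the dimension. Their examples are products of standard metrics. See \cite{NN} for the reducibility of invariant metrics on these spaces and \cite{GL} for the Hessian at the standard metric. Indefinite Einstein metrics on simple Lie groups were studied in \cite{DG,GLP}.
\smallskip

We call a solution \emph{nondegenerate} if the linearized equation has no nonzero invariant solution. Such a solution is isolated, even among complex solutions. Our main result is the following.

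\begin{theorem}\label{thm1}
There is a constant $c>0$ such that, for every $F$ and all sufficiently large $m$, the space $F^m/\diag(F)$ has at least $2^{cm^2}$ pairwise non-homothetic invariant pseudo-Riemannian Einstein metrics. Each of them has Einstein constant $1/4$, has index $13\dim F$, and is a nondegenerate solution.
\end{theorem}

For complex solutions we get an explicit constant.

\begin{theorem}\label{thm2}
For every $n\ge1$, the Einstein equation on $F^{n+1}/\diag(F)$ has at least
$$
2^{n(n+1)/2}\prod_{j=1}^{\lceil n/2\rceil}\bigl(1-2^{1-2j}\bigr)>0.41\cdot 2^{n(n+1)/2}
$$
nondegenerate complex solutions.
\end{theorem}

It follows that the general degree estimate has the right order.

\begin{theorem}\label{thm3}
Let $\mathcal E(N)$ be the largest number of isolated real solutions of the Einstein equation on a homogeneous space of a compact Lie group, of dimension at most $N$. There are constants $c_1,c_2>0$ such that
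$$
\exp(c_1N^2)\le \mathcal E(N)\le \exp(c_2N^2)
$$
for all large $N$. The same holds if the solutions are counted up to isometry, and it holds for isolated complex solutions.
\end{theorem}

The metrics in Theorem \ref{thm1} are indefinite, and the construction needs this. We do not determine the growth of the number of Riemannian solutions, which is the subject of Question 4 of \cite{CNN}.
\smallskip

The idea of the proof is to build a product Einstein metric whose Hessian has a very small eigenvalue, of order $m^{-2}$, with multiplicity of order $m^2$. On this eigenspace the equation nearly splits into independent equations $z^2=z$, and every choice of roots continues to an exact solution. The last step is in the spirit of the anti-integrable limit of \cite{AA}.
\smallskip

Section 2 contains the formulas we need. In Section 3 we construct the indefinite factor of the product, and in Section 4 we attach a solution to every bipartite graph. Theorem \ref{thm1} is proved in Section 5. Section 6 contains the proofs of Theorems \ref{thm2} and \ref{thm3} and two questions.

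\section{Invariant metrics and the Einstein equation}

\subsection{The functional}
We index the copies of $F$ by a set $V$ with $m$ elements. Let $D(V)$ be the space of formal sums $\sum t_vv$ with $\sum t_v=0$. An invariant metric is the tensor product of the negative of the Killing form of $F$ with a nondegenerate symmetric form $G$ on $\mathbb R^V/\mathbb R(1,\dots,1)$. We work with the dual form $P$ on $D(V)$, and put
$$
R(v,w)=P(v-w,v-w).
$$
After choosing a base point $o\in V$, we regard $P$ as the matrix $P_{vw}=P(v-o,w-o)$, where $v,w\ne o$. Then $G=P^{-1}$, and the entries $G_{vw}$ do not depend on $o$.

In the notation of \cite[Section 2]{CNN} we have $P=A^TA$. The formula proved there says that the scalar curvature is $\frac14\dim F$ times $2\tr P-\sum G_{vw}P_{vw}^2$. Put
$$
L(P)=2\tr P-\sum_{v,w}G_{vw}P_{vw}^2-\log|\det P|.
$$
This function does not depend on $o$. Writing $\circ$ for the entrywise product, we have
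\begin{equation}\label{grad}
\nabla L=G(P\circ P)G-G-2(P\circ G-I).
\end{equation}
By the first variation formula for the scalar curvature, \eqref{grad} is the matrix of $4\Ric(g)-g$. This is an identity between rational functions, so it holds in every signature and over $\mathbb C$. Thus the solutions are the critical points of $L$, and a solution is nondegenerate exactly when the Hessian of $L$ is.

We also use the operator $\Theta=G(P\circ P)$ on $D(V)$, which does depend on the base point.

\subsection{Gluing}
If $V=V_1\cup V_2$ and $V_1\cap V_2$ is one point, then $D(V)=D(V_1)\oplus D(V_2)$. We say that $P=P_1\oplus P_2$ is \emph{glued} from $P_1$ and $P_2$. Geometrically this is a product metric, compare \cite{CNN,NN}. By iterating, we glue several pieces $(V_i,P_i)$ in a tree-like pattern. For $i\ne j$, let $o_{ij}$ be the point of $V_i$ through which $V_j$ is reached, and put $R_{ij}=R(o_{ij},o_{ji})$.

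\begin{lem}\label{glue}
At a glued form, $L=\sum L(P_i)$ and $\nabla L=\bigoplus\nabla L(P_i)$. The Hessian is the orthogonal sum of the Hessians of the pieces and of one mixed block for each pair $i<j$. The mixed block acts on $H\in D(V_i)^*\otimes D(V_j)^*$ by
\begin{equation}\label{mixed}
H\longmapsto-\bigl(\Theta_i\otimes1+1\otimes\Theta_j+2R_{ij}-1\bigr)(G_iHG_j),
\end{equation}
where $\Theta_i$ is based at $o_{ij}$ and $\Theta_j$ is based at $o_{ji}$.
\end{lem}

\begin{proof}
Take two pieces, with their common point $o$ as the base point. All matrices in \eqref{grad} are then block diagonal. An off-diagonal variation $H$ of $P$ changes $G$ by the off-diagonal block $H'=-G_1HG_2$, and changes neither $P\circ P$ nor $P\circ G$ to first order. Hence it changes $\nabla L$ by the off-diagonal block $\Theta_1H'+H'\Theta_2^T-H'$.

Now move the base point to $z\in V_1$. The form $P\circ P$ still makes $D(V_1)$ and $D(V_2)$ orthogonal, and on $D(V_2)$ it equals $P_2\circ P_2+2R(z,o)P_2$. So $\Theta=\Theta_1\oplus\bigl(\Theta_2+2R(z,o)\bigr)$, with $\Theta_1$ based at $z$ and $\Theta_2$ at $o$. The lemma follows by induction on the number of pieces.
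\end{proof}

We need two examples. The first is the \emph{standard solution} on $k$ points. Let $J$ be the matrix of ones and $r=k/(k+2)$. This solution is $P=r(I+J)$, and
\begin{equation}\label{stand}
R(v,w)=2r\ \text{ for }v\ne w,\qquad \Theta\text{ has the eigenvalues }1\text{ and }3r.
\end{equation}

The second is a \emph{tree form}, that is, a form glued from two-point pieces. These are the edges $e$ of a tree on $V$. Each edge has a \emph{length} $\ell_e\ne0$, the value of $R$ on its ends, which may be negative. At a tree form, $L=\sum(\ell_e-\log|\ell_e|)$. Describe nearby forms by their Gram matrices $(Q_{ef})$ in the basis of edges. By Lemma \ref{glue}, the Hessian is diagonal in these coordinates. Its entry at $Q_{ee}$ is $\ell_e^{-2}$. Its entry at $Q_{ef}$ is $-2\mu_{ef}/(\ell_e\ell_f)$, where
\begin{equation}\label{mu}
\mu_{ef}=\ell_e+\ell_f+2R_{ef}-1
\end{equation}
and $R_{ef}$ is the sum of the lengths of the edges strictly between $e$ and $f$.

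\subsection{Reduction by symmetry}
Let $\rho$ be an invertible symmetric matrix, with inverse $\gamma$, whose indices $i$ label points $c_i$, not necessarily distinct. Put
$$
\Lambda(\rho)=2\tr\rho-\sum_{i,j}\gamma_{ij}\rho_{ij}^2-\log|\det\rho|+2\sum_{i<j}\gamma_{ij}\rho_{ij}R(c_i,c_j).
$$
Substituting $\gamma=I-K+K^2-\cdots$, we get
\begin{equation}\label{taylor}
\Lambda(I+K)=\Lambda(I)+\frac12\sum_iK_{ii}^2-\sum_{i<j}\bigl(1+2R(c_i,c_j)\bigr)K_{ij}^2+2\sum_{i<j}K_{ij}^3+\cdots.
\end{equation}
The omitted terms have degree at least three. Each omitted cubic monomial either contains a diagonal entry or is a triangle $K_{ij}K_{jl}K_{li}$ with distinct $i,j,l$.

\begin{lem}\label{reduce}
{\rm (i)} Add new points $v_i$ to $(V_0,P_0)$ so that the vectors $v_i-c_i$, with $c_i\in V_0$, are orthogonal to $D(V_0)$ and have Gram matrix $\rho$. Then $L=L(P_0)+\Lambda(\rho)$.

{\rm (ii)} Let $C_0,\dots,C_q\subset V$ be disjoint copies of $\{1,\dots,k\}$ that do not cover $V$, and let $S_k$ permute them simultaneously. Form $\bar V$ by replacing each $C_i$ with its barycentre $c_i$. An $S_k$-invariant form $P$ is the orthogonal sum of a form $\bar P$ on $D(\bar V)$ and of the tensor product of a matrix $\rho$ with the Euclidean form on $D(\{1,\dots,k\})$. Up to an additive constant,
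\begin{equation}\label{red}
L(P)=L(\bar P)+(k-1)\Bigl(\Lambda(\rho)+\frac2k\sum_{i,j}\gamma_{ij}\rho_{ij}^2-\frac1{k^2}\sum_{i,j}\bar G_{c_ic_j}\rho_{ij}^2\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Take the base point in $V_0$ in (i), and outside the $C_i$ in (ii). Write $p_{ij}=P(c_i-o,c_j-o)$. Since $\sum_j\gamma_{ij}\rho_{ij}=1$,
\begin{equation}\label{rows}
2\sum_ip_{ii}-2\sum_{i,j}\gamma_{ij}\rho_{ij}p_{ij}=2\sum_{i<j}\gamma_{ij}\rho_{ij}R(c_i,c_j).
\end{equation}

In (i), the new points add $\sum(\rho_{ii}+p_{ii})$ to $\tr P$. They add $\sum\gamma_{ij}(\rho_{ij}^2+2\rho_{ij}p_{ij})$ to $\sum G_{vw}P_{vw}^2$. Now apply \eqref{rows}.

In (ii), put $E=I-J/k$. The $(C_i,C_j)$ blocks of $P$ and $G$ are $p_{ij}J+\rho_{ij}E$ and $k^{-2}\bar G_{c_ic_j}J+\gamma_{ij}E$. The first, second and third powers of the entries of $E$ sum to $0$, $k-1$ and $(k-1)(1-2/k)$. Substitute these and apply \eqref{rows}.
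\end{proof}

In (ii) we shall put $\varepsilon=(k-1)^{-1/2}$ and $\rho=I+\varepsilon\sigma$. Up to a constant, \eqref{red} becomes $L(\bar P)+W$, where $W$ is analytic in $(\varepsilon,\sigma,\bar P)$, including at $\varepsilon=0$. The function $W$ depends on $\bar P$ through the numbers $R(c_i,c_j)$, and through a linear combination of the $\bar G_{c_ic_j}$ with coefficients $O(\varepsilon^2)$. By \eqref{taylor},
\begin{equation}\label{W0}
W|_{\varepsilon=0}=\frac12\sum_i\sigma_{ii}^2-\sum_{i<j}\bigl(1+2R(c_i,c_j)\bigr)\sigma_{ij}^2.
\end{equation}

\section{An Einstein metric with negative lengths}

By \eqref{mu}, two edges of length $1$ give a degenerate direction when $R_{ef}=-1/2$. We first need a solution on which $R$ takes negative values. Formula \eqref{W0} shows how to get one: at a critical point, a nonzero $\sigma_{ij}$ with $i\ne j$ forces $R(c_i,c_j)=-1/2$. Put
$$
\varepsilon=(k-1)^{-1/2},\qquad s=\sqrt{3/2},\qquad \eta=\tfrac32s\varepsilon.
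$$
Let $\sigma^0$ be the symmetric matrix with indices $0,\dots,13$ whose entries are $s$ for $|i-j|=1$ and $0$ otherwise.

\begin{pred}\label{core}
For all large $k$ there is an $S_k$-invariant real solution on $\{x',y'\}\cup C_0\cup\dots\cup C_{13}$ whose data $(\bar P,\sigma)$ are analytic in $\varepsilon$ near $0$. Up to $O(\varepsilon^2)$, we have $\rho=I+\varepsilon\sigma^0$, and $\bar P$ is the tree form on the path $x',c_0,\dots,c_{13},y'$ whose two end edges have length $1$ and whose thirteen inner edges have length $-\frac12+\eta$. In particular,
\begin{equation}\label{Rcore}
R(x',y')=-\tfrac92+13\eta+O(\varepsilon^2).
\end{equation}
\end{pred}

\begin{proof}
Let $\varepsilon=0$, let $\sigma=\sigma^0$, and let $\bar P$ be the stated tree form with $\eta=0$. By \eqref{W0}, all derivatives of $L(\bar P)+W$ in $\sigma$ vanish. The derivative in an inner length $\ell$ is $1-\ell^{-1}-2s^2=0$. The remaining derivatives vanish by Lemma \ref{glue}. So this is a critical point.

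Its Hessian splits as follows. Each inner length and the corresponding $\sigma_{i-1,i}$ give the block
$$
\begin{pmatrix}4&-4s\\-4s&0\end{pmatrix}.
$$
The end lengths and the $\sigma_{ii}$ give the entry $1$. The $\sigma_{ij}$ with $|i-j|\ge2$ give $2(|i-j|-1)$. For the $Q_{ef}$ with $e\ne f$ we use \eqref{mu}. Two inner edges have $\mu_{ef}\le-2$. An inner edge and an end edge have $\mu_{ef}\in\frac12+\mathbb Z$. The two end edges have $\mu_{ef}=-12$. Thus the Hessian is nondegenerate, and the implicit function theorem gives a critical point that is analytic in $\varepsilon$. The gradient of $L$ at an invariant form is invariant, so this point is a solution.

It remains to find the terms of order $\varepsilon$. The $\sigma_{ii}$ and the $\sigma_{ij}$ with $|i-j|\ge2$ are $O(\varepsilon)$. By \eqref{taylor} and \eqref{red}, the equation for $\sigma_{i-1,i}$ is therefore
$$
-2\bigl(1+2R(c_{i-1},c_i)\bigr)\sigma_{i-1,i}+6\varepsilon\sigma_{i-1,i}^2=O(\varepsilon^2).
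$$
This gives the inner lengths.

For $|i-j|\ge2$, both $\rho_{ij}$ and $\gamma_{ij}$ are $O(\varepsilon^2)$. Hence $\partial W/\partial R(c_i,c_j)=2\varepsilon^{-2}\gamma_{ij}\rho_{ij}=O(\varepsilon^2)$. So the derivative of $W$ in any coordinate $Q_{ef}$ other than an inner length is $O(\varepsilon^2)$. Since the Hessian of $L(\bar P)$ at the tree form is diagonal and nondegenerate, these coordinates move by $O(\varepsilon^2)$.
\end{proof}

We call this solution the \emph{core}.

\section{Einstein metrics associated with bipartite graphs}

In this section and in Section 5.1, the constants $C$, $c_0$ and the implied constants do not depend on $k$ or on the number $d$ introduced below. The notation $f\asymp h$ means that $f/h$ lies between two positive constants.

\subsection{An almost degenerate solution}
Put $t=R(x',y')+9/2$. By \eqref{Rcore}, $t\asymp k^{-1/2}$. Define
\begin{equation}\label{tune}
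k_1+2=\lceil 4/t\rceil+1,\qquad t_1=t-\frac4{k_1+2},\qquad k_2+2=\lceil 4/t_1\rceil+1.
\end{equation}
For small $u>0$ we have $u-4/(\lceil4/u\rceil+1)\asymp u^2$. Hence $k_1\asymp k^{1/2}$, $t_1\asymp k^{-1}$ and $k_2\asymp k$.

Glue the standard solution on $k_1$ points to the core at $x'$, and the one on $k_2$ points at $y'$. Choose a point $x\ne x'$ in the first and a point $y\ne y'$ in the second. By \eqref{stand},
\begin{equation}\label{delta}
\delta:=1+2R(x,y)=2\Bigl(t_1-\frac4{k_2+2}\Bigr)\asymp k^{-2}.
\end{equation}
Finally, join a set $A$ of new points to $x$, and a set $B$ of new points to $y$, by edges of length $1$. We call the new points \emph{leaves}, and assume $1\le|A|,|B|\le d$. By Lemma \ref{glue}, the resulting form $P_0$ is a solution. It has
$$
m=14k+k_1+k_2+|A|+|B|
$$
points.

The group $\Gamma=S_k\times S_{k_1-2}\times S_{k_2-2}$ preserves $P_0$ and fixes $x,x',y',y$ and the leaves. Apply Lemma \ref{reduce}(ii) to each of its three factors. The $\Gamma$-invariant forms are then described by a form on $X\cup A\cup B$, which we again denote by $P$, and by a fixed number of variables $\sigma$. Here $X$ has $20$ points. The functional is $L(P)+W$, where $W$ is the sum of the three correction terms.

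As $k\to\infty$, the variables $\sigma$ of $P_0$ converge. Its restriction to $X$ converges to the tree form on a path from $x$ to $y$ with the lengths
\begin{equation}\label{path}
1,\ 1,\ 1,\ \underbrace{-\tfrac12,\ \dots,\ -\tfrac12}_{13},\ 1,\ 1,\ 1.
\end{equation}

\subsection{A uniform estimate}
Take $x$ as the base point. Use the basis consisting of $v-x$ for $v\in (X\setminus\{x\})\cup A$ and of $b-y$ for $b\in B$. In this basis the Gram matrix of $P$ is $Q=\diag(Q_X,I,I)+H$, where $H=0$ corresponds to $P_0$.

Let $Z$ be the vector consisting of the increments of the variables $\sigma$, the entries of the $X\times X$ block of $H$, and all other entries of $H$ \emph{multiplied by $d$}. Let $\Phi(Z)$ be the gradient of $L+W$ in $(\sigma,Q)$, with the entries outside the $X\times X$ block multiplied by $d$ in the same way. We use the maximum norm for both.

\begin{lem}\label{uniform}
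For large $k$, the map $\Phi$ is holomorphic and satisfies $\|\Phi\|\le C$ on the complex ball $\|Z\|\le c_0$.
\end{lem}

\begin{proof}
Say that a matrix has \emph{type} $(\alpha,\alpha')$ if it equals $\diag(M,\alpha I,\alpha' I)$ up to $O(1/d)$ in every entry, with $M,\alpha,\alpha'$ bounded. The blocks correspond to $X,A,B$. Our matrices have size $O(d)$, so types multiply under matrix multiplication. For small $c_0$, the Neumann series shows that $Q^{-1}$ has type $(1,1)$.

By \eqref{grad}, the gradient in $Q$ is
\begin{equation}\label{gradQ}
Q^{-1}(T-W_G)Q^{-1}-Q^{-1}-2S+W_P.
\end{equation}
Here $W_P$ and $W_G$ are the partial derivatives of $W$ in the entries of $P$ and of $G$. They are bounded and supported on $X\times X$. The matrix $T$ is the Gram matrix of $P\circ P$ in our basis. The matrix $S$ is obtained from $S'=P\circ G-I$ by adding the rows and columns indexed by $B$ to those indexed by $y$.

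For $b,b'\in B$ and $v,w\notin B$ we have
$$
P_{vw}=Q_{vw},\qquad P_{bv}=Q_{bv}+Q_{yv},\qquad P_{bb'}=Q_{bb'}+Q_{by}+Q_{yb'}+Q_{yy}.
$$
Also $T_{vw}=P_{vw}^2$, $T_{bv}=P_{bv}^2-P_{yv}^2$ and $T_{bb'}=P_{bb'}^2-P_{by}^2-P_{yb'}^2+P_{yy}^2$. Hence $T$ has type $(1,1+2Q_{yy})$.

For $v,w\ne y$ we have $G_{vw}=(Q^{-1})_{vw}$. So, away from row and column $y$, the matrix $S=S'$ has type $(0,Q_{yy})$. Moreover, its off-diagonal entries there with an index in $A$ are $O(d^{-2})$. The rows of $S'$ sum to zero, because $PG=I$. Therefore column $y$ of $S$ can be computed with the negative of the sum over $A\cup X\setminus\{x,y\}$ in place of the sum over $B\cup\{y\}$, and likewise for row $y$. This gives $S_{vy}=O(1/d)$ for every leaf $v$, and $S_{vy}=O(1)$ for $v\in X$. Thus $S$ has type $(0,Q_{yy})$.

It follows that \eqref{gradQ} has type $(0,0)$. The derivatives in $\sigma$ are bounded as well, and the lemma follows.
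\end{proof}

Let $K$ be the $A\times B$ block of $H$. Write $Z=(Y,U)$, where $U=dK$ and $Y$ contains all other coordinates, and write $\Phi=(\Phi_Y,\Phi_U)$ accordingly.

\begin{lem}\label{linear}
We have $D\Phi(0)=\mathcal H\oplus(-\delta)$, where $\|\mathcal H^{-1}\|\le C$ for large $k$. The quadratic Taylor term of $\Phi_U(0,U)$ is $\frac3d\,U\circ U$.
\end{lem}

\begin{proof}
By Lemma \ref{glue}, $D\Phi(0)$ is block diagonal. There is one block for $\sigma$ together with $X\times X$, one block for each leaf paired with $X$, and a scalar for each pair of leaves. These blocks have bounded size and do not depend on $d$. The scalar is $1$ for a leaf paired with itself, $-1$ for two leaves on the same side, and $-\delta$ for two leaves on opposite sides.

The other blocks converge as $k\to\infty$. As in Proposition \ref{core}, their limits are invertible provided that $\mu_{ef}\ne0$ whenever $e$ is an edge of the path \eqref{path} and $f$ is another edge of the path or the edge of a leaf. If both edges are negative, then $\mu_{ef}\le-2$. If exactly one is negative, then $\mu_{ef}\in\frac12+\mathbb Z$. If both are positive and on the same side, then $\mu_{ef}\ge1$. If they are positive and on opposite sides, then $R_{ef}\le 5-\frac{13}2$, so $\mu_{ef}\le-2$.

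When $Y=0$, the term $W$ does not depend on $K$, and Lemma \ref{reduce}(i) applies. A bipartite graph has no triangles. So by \eqref{taylor}, the functional is a constant plus $\sum_{a,b}(-\delta K_{ab}^2+2K_{ab}^3)$, up to terms of degree four. The $(a,b)$ entry of its symmetric gradient therefore begins with $-\delta K_{ab}+3K_{ab}^2$.
\end{proof}

\subsection{The solutions}

\begin{pred}\label{many}
There is $\beta>0$ with the following property. Let $k$ be large and $d=\lceil\beta k\rceil$. Then each matrix $z^0\in\{0,1\}^{A\times B}$ determines a $\Gamma$-invariant real solution with
$$
\|3K/\delta-z^0\|\le\tfrac18,\qquad \|Z\|=O(1/k).
$$
These $2^{|A||B|}$ solutions are distinct. Each is a nondegenerate critical point of $L$ on the space of $\Gamma$-invariant forms, and each is a form of index $13$.
\end{pred}

\begin{proof}
By Lemma \ref{uniform} and the Cauchy estimates, the derivatives of $\Phi$ are uniformly bounded on a smaller ball. By Lemma \ref{linear} and the implicit function theorem, the equation $\Phi_Y=0$ has a holomorphic solution $Y(U)$ on a ball of fixed radius. It is real for real $U$ and satisfies $\|Y(U)\|\le C\|U\|^2$. The remaining equation is
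$$
\Phi_U(Y(U),U)=-\delta U+\frac3d\,U\circ U+\phi(U)=0.
$$
Here $\phi$ is holomorphic, uniformly bounded, and vanishes to third order at $0$. Hence $\|\phi(U)\|\le C\|U\|^3$ and $\|D\phi(U)\|\le C\|U\|^2$ on a ball of fixed radius.

Substitute $U=d\delta z/3$ and divide by $d\delta^2/3$. On the set $\|z\|\le2$ the equation becomes
$$
z\circ z-z+\psi(z)=0,\qquad \|\psi\|+\|D\psi\|\le Cd^2\delta.
$$
By \eqref{delta}, we can fix $\beta$ so that the last bound is at most $1/16$ for large $k$.

Put $z=z^0+w$. The equation now reads
$$
w_{ab}=(1-2z^0_{ab})\bigl(w_{ab}^2+\psi_{ab}(z^0+w)\bigr).
$$
The right side is a contraction of the real ball $\|w\|\le1/8$. Its fixed point is a nondegenerate solution of the reduced equation, and hence gives a nondegenerate zero of $\Phi$. It satisfies $\|Z\|=O(d\delta)=O(1/k)$.

The row sums of the absolute values of $H$ are $O(\|Z\|)$, and the matrices $\rho$ are close to the identity. So the index is that of \eqref{path}, namely $13$.
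\end{proof}

\section{The proof of Theorem \ref{thm1}}

\subsection{Nondegeneracy in all directions}

\begin{lem}\label{full}
For large $k$, the solutions of Proposition \ref{many} are nondegenerate in the space of all forms on $D(V)$.
\end{lem}

\begin{proof}
Suppose that the Hessian has a nonzero kernel. It is a $\Gamma$-module, and by Proposition \ref{many} it has no nonzero fixed vector. Let $\Gamma'\subset\Gamma$ be the subgroup fixing two indices for each of the three factors. The space of forms is a quotient of the permutation module on $V\times V$, and the stabilizer of any pair contains a conjugate of $\Gamma'$. By Frobenius reciprocity, the kernel contains a $\Gamma'$-invariant vector $h\ne0$. Its $A\times B$ block is zero, because averaging over $\Gamma$ preserves that block and annihilates $h$.

We describe the $\Gamma'$-invariant forms as in Section 4. The set $X$ is replaced by a larger set of fixed size, and the limit tree has two more edges of length $1$ at each barycentre. Lemma \ref{uniform} holds with the same proof, and our solution still has $\|Z\|=O(1/k)$. So at this solution
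$$
D_Y\Phi_Y=\mathcal H'+O(1/k),
$$
where $\mathcal H'$ is the value at $P_0$. Since $h$ lies in the kernel of $D_Y\Phi_Y$, we get a contradiction once we show that
\begin{equation}\label{inv}
\|(\mathcal H')^{-1}\|=O(1/\varepsilon)=O(k^{1/2}).
\end{equation}

We check \eqref{inv} on the blocks of Lemma \ref{glue}, which have bounded size. The blocks for one leaf, or for two leaves on the same side, are $\pm1$. The blocks of the two standard pieces converge to nondegenerate ones, by \eqref{mu} and \eqref{W0}. This leaves the core and the other mixed blocks.

\smallskip
\emph{The core.} Its reduced tree has thirteen inner edges. All its other edges are pendant edges attached at the points $c_j$. By Proposition \ref{core}, up to $O(\varepsilon^2)$ the Gram matrix of the edges is as follows. The inner lengths are $-\frac12+\eta$ and the pendant lengths are $1$. We have $Q_{ef}=\varepsilon s$ when $e$ and $f$ end at fixed points with the same index in consecutive sets $C_j$. All other entries are zero.

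At $\varepsilon=0$ the Hessian splits as in Proposition \ref{core}. Pendant edges at $c_i$ and $c_j$ have $\mu_{ef}=1-|i-j|$. So the kernel is spanned by the coordinates $Q_{ef}$ for pendant edges at consecutive barycentres. These pairs form a bipartite graph, and $W$ depends on these coordinates only through terms of order $\varepsilon^2$. By Lemma \ref{reduce}(i) and \eqref{taylor}, the restriction of the Hessian to this subspace is diagonal up to $O(\varepsilon^2)$, with the entries
$$
-2(1+2R_{ef})+12Q_{ef}=\pm4\eta+O(\varepsilon^2).
$$
The coupling to the complementary coordinates is $O(\varepsilon)$, so it changes the Schur complement only by $O(\varepsilon^2)$. Thus \eqref{inv} holds on this block.

\smallskip
\emph{The mixed blocks.} Base the operator $\Theta$ of the core at $x'$ or at $y'$, and number the barycentres $j=0,\dots,13$ from that end. On $\Gamma'$-invariant vectors, $\Theta$ agrees up to $O(1/k)$ with the operator $\Theta$ of the reduced form.

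For a tree form, $\Theta$ is diagonal in the basis of edges. Its entry at $e$ is $\ell_e$ plus twice the total length between the base point and $e$. In our case the entry is $1$ for the edge at the base point, and
$$
3-j+2j\eta
$$
for any other pendant edge at the $j$th barycentre. For an inner edge it lies in $\frac12+\mathbb Z+O(\varepsilon)$. To first order, an entry $Q_{ef}=\varepsilon s$ changes only the $(e,f)$ and $(f,e)$ entries of $\Theta$. These connect different limiting eigenvalues, so a conjugation by $I+O(\varepsilon)$ removes them. Thus we may treat $\Theta$ as diagonal with the above entries, up to $O(\varepsilon^2)$.

The operators $\Theta$ of the standard pieces are self-adjoint for forms that converge to positive definite limits. So they are diagonalized by bounded matrices with bounded inverses. By \eqref{Rcore} and \eqref{tune}, the numbers $r$ in \eqref{stand} are $1-\frac{13}2\eta+O(\varepsilon^2)$ and $1+O(\varepsilon^2)$. Seen from the core, a standard piece contributes $\theta=1$ or $3r$ to \eqref{mixed}, and a leaf behind it contributes $\theta=1+4r$. Up to $O(\varepsilon^2)$, the possible values are
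$$
\theta\in\{1,\ 3-\tfrac{39}2\eta,\ 5-26\eta\}\ \text{ on the side of }x,\qquad
\theta\in\{1,3,5\}\ \text{ on the side of }y.
$$

Pair one of these with the core. The inner edges and the edge at the base point give eigenvalues bounded away from zero. The other edges give $\theta+2-j+2j\eta$, which tends to zero only for $j=3,5,7$ respectively. In those cases its values, up to $O(\varepsilon^2)$, are
$$
6\eta,\ -\tfrac{19}2\eta,\ -12\eta\ \text{ on the side of }x,\qquad 6\eta,\ 10\eta,\ 14\eta\ \text{ on the side of }y.
$$
All of these have exact order $\varepsilon$.

A pair of pieces on opposite sides gives $\theta+\theta'-10+O(\varepsilon)$. This tends to zero only for two leaves, and that block is not part of $\mathcal H'$. A pair on the same side gives eigenvalues at least $1$. This proves \eqref{inv}.
\end{proof}

\subsection{Isometric solutions}

\begin{lem}\label{isom}
An invariant pseudo-Riemannian metric $g$ on $M=F^m/\diag(F)$ is isometric to at most $m^{Cm}$ invariant metrics, where $C$ depends only on $F$.
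\end{lem}

\begin{proof}
Let $\mathcal I$ be the identity component of the isometry group of $g$, and let $\mathcal K$ be a maximal compact subgroup. An isometry from an invariant metric $g'$ to $g$ transports the action of $F^m$ to a homomorphism $F^m\to\mathcal I$. After conjugation, its image lies in $\mathcal K$.

If $g'$ and $g''$ give conjugate homomorphisms, then they are related by an equivariant diffeomorphism of $M$. The normalizer of $\diag(F)$ is its product with the centre of $F^m$. So this diffeomorphism is the action of a central element, and $g'=g''$. It therefore suffices to count the conjugacy classes of homomorphisms $F^m\to\mathcal K$.

A torus acting effectively on $M$ has dimension at most $\dim M$. Hence the ranks of the simple ideals of the Lie algebra of $\mathcal K$ sum to at most $m\dim F$. We claim that an ideal of rank $r$ receives at most $m^{Cr}$ classes of homomorphisms from $\mathfrak f^m$, where $\mathfrak f$ is the Lie algebra of $F$. Multiplying over the ideals then proves the lemma.

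A homomorphism into an exceptional ideal is nonzero on at most eight summands $\mathfrak f$. For a given set of summands there are boundedly many classes, and the claim follows in this case.

A homomorphism into a classical ideal is determined, up to at most two classes, by the induced representation on the standard module. This module has dimension at most $2r+1$. An irreducible $\mathfrak f^m$-module of dimension $j$ is a tensor product of at most $\log_2j$ nontrivial modules of the summands. Also, $\mathfrak f$ has at most $j^{\operatorname{rank}F}$ irreducible modules of dimension at most $j$. So $\mathfrak f^m$ has at most $m^{Cj}$ irreducible modules of dimension $j$, and at most $2^jm^{Cj}$ modules of dimension $j$. This proves the claim.
\end{proof}

\subsection{Conclusion}
We first show that every large $m$ occurs. Put $\nu(k)=14k+k_1+k_2$, so that $\nu(k)\asymp k$. The number $t$ is an analytic function of $\varepsilon$ with positive derivative at $0$. When $k$ increases by one, $t$ therefore decreases by $O(k^{-3/2})$. By \eqref{tune}, $k_1$ increases by $0$ or $1$, and $t_1$ decreases by at most $O(k^{-3/2})$. So $k_2$ increases by at most $O(k^{1/2})$, and
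$$
\nu(k+1)\le\nu(k)+O(k^{1/2}).
$$

For large $m$, take the least $k$ for which the construction is defined and $\nu(k)+2\beta k\ge m$. Then $k\asymp m$ and
$$
2\beta k-O(k^{1/2})\le m-\nu(k)\le2\beta k.
$$
So we can choose $A$ and $B$ with $|A|+|B|=m-\nu(k)$ and $\beta k/2\le|A|,|B|\le\lceil\beta k\rceil$.

Proposition \ref{many} and Lemma \ref{full} give at least $2^{\beta^2k^2/4}$ nondegenerate real solutions on $F^m/\diag(F)$. The corresponding metrics have index $13\dim F$. They share a nonzero Einstein constant, so homothetic ones are isometric. By Lemma \ref{isom}, they fall into at least $2^{\beta^2k^2/4}m^{-Cm}$ homothety classes. Theorem \ref{thm1} follows. \qed

\begin{remark}
For a positive definite form, $1+2R(x,y)>1$. So the small eigenvalue \eqref{delta} cannot be obtained in this way from Riemannian pieces.
\end{remark}

\section{On the number of real and complex solutions}

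\begin{proof}[Proof of Theorem \ref{thm2}]
Multiply \eqref{grad} by $P$ on both sides. The Einstein equation for an invertible symmetric $n\times n$ matrix $P$ becomes
\begin{equation}\label{two}
P\circ P-P-2P(P\circ P^{-1}-I)P=0.
\end{equation}
The entries of the left side are polynomials with integer coefficients in the entries of $P$ and in $1/\det P$. Modulo $2$, the equation reads $P_{vw}^2=P_{vw}$, and its Jacobian matrix is the identity. So every invertible symmetric matrix over $\mathbb F_2$ is a nondegenerate solution modulo $2$.

By Hensel's lemma, each of these matrices lifts to a unique solution over the $2$-adic integers, at which the Jacobian is invertible. A nondegenerate solution of a system with rational coefficients has algebraic coordinates. Embedding into $\mathbb C$ the number field generated by all these coordinates, we get distinct nondegenerate complex solutions.

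The number of invertible symmetric $n\times n$ matrices over $\mathbb F_2$ is the product in the statement \cite{Mac}, and $\prod_{j\ge1}(1-2^{1-2j})=0.419\ldots$.
\end{proof}

\begin{remark}
For $n=1,2,3$, Theorem \ref{thm2} gives $1$, $4$ and $28$ solutions. The numbers of Riemannian solutions in \cite{CNN} are $1$, $4$ and $29$. The extra one for $n=3$ is the standard solution $\frac23(I+J)$, which is singular modulo $2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bounds follow from Theorem \ref{thm1} with $F=SU(2)$ and $m=\lfloor N/3\rfloor+1$.

For the upper bounds, take the entries of the metric and of its inverse at one point as unknowns. There are at most $N(N+1)$ of them. Invariance is a linear condition, and the relation between the two matrices is quadratic. The coefficients of the Levi-Civita connection have degree at most two in these unknowns, so the Ricci tensor has degree at most four.

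By \cite{Mil}, a subset of $\mathbb R^q$ defined by polynomial equations of degree at most four has at most $4\cdot7^{q-1}$ connected components. We apply this with $q\le N(N+1)$ to the real solutions, and with $q\le2N(N+1)$ to the complex ones.
\end{proof}

For $F^m/\diag(F)$, the entries of $P$ and $G$ give only $m(m-1)$ unknowns. So this space has at most $7^{m(m-1)}$ isolated real solutions, and the exponent in Theorem \ref{thm1} has the right order for every $F$. We end with two questions.

\begin{ques}
Is the number of isolated complex solutions on $F^m/\diag(F)$ equal to $2^{(1/2+o(1))m^2}$?
\end{ques}

\begin{ques}
Is the number of isolated Riemannian solutions on $F^m/\diag(F)$ at most $\exp(o(m^2))$?
\end{ques}

\end{document}
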